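# Structural VARMA models are identified without independent shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known identification theorems for possibly noninvertible or noncausal structural VARMA (SVARMA) models assume serially independent shocks, at least up to some order. We prove that a martingale difference assumption is enough. Suppose the shocks are weakly mixing martingale differences with finite variance, and no nonzero linear combination of their components is Gaussian. Then the transfer function is identified up to a constant rotation among all models with martingale difference shocks. There is a parallel theorem using only covariances and cumulants of any one order $k\ge3$. For scalar models and for serially independent shocks we obtain necessary and sufficient conditions. The moment exponent 2 is optimal, and weak mixing cannot be replaced by ergodicity.

## 1. Introduction

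Consider the $d$-dimensional model
$$\Phi(L)Y_t=\Theta(L)\varepsilon_t,\qquad \Phi(0)=I,\quad \det\Theta(0)\ne0,\quad \det\Phi(z)\det\Theta(z)\neq0\ \text{ for }|z|=1, \tag{1}$$
where $\varepsilon$ is white noise with identity covariance. Second moments determine $\Psi=\Phi^{-1}\Theta$ only up to a rational factor that is unitary on the unit circle. The *dynamic* identification problem is to show that this factor is constant. The *static* problem is to determine the constant.

### Previous results

Velasco [15] assumes that the shocks are serially independent up to order $k\in\{3,4\}$. His Theorems 4 and 5 (arXiv numbering) identify $\Psi$ up to a signed permutation when the components are also independent up to order $k$, with nonzero $k$th cumulants. His Theorem 1 solves the dynamic problem for $k=3$ under a rank condition instead. He notes that his argument gives no analogue of this for $k=4$.

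For i.i.d. shocks, Cheng [5] proved uniqueness for scalar linear processes under finite variance. Multivariate theorems, under further conditions on the components or their cumulants, are due to Chan, Ho and Tong [2, 3] and Gouriéroux, Monfort and Renne [7].

The closest results involving martingale differences are those of Rosenblatt [13], Chen, Choi and Escanciano [4] and Hamidi Sahneh [9]. Under regularity conditions, they show that the Wold innovations of a nonfundamental model driven by non-Gaussian i.i.d. shocks are not martingale differences. Velasco [14] uses martingale difference restrictions to estimate scalar ARMA models.

Independence has been relaxed considerably in the static problem [6, 11, 12]. In the dynamic problem, i.i.d. shocks remain the standard assumption, which excludes conditional heteroskedasticity; see [1]. I know of no earlier proof, even for $d=1$, that non-Gaussianity identifies the roots when the true shocks are only mixing martingale differences.

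### What is new

1. **Theorem 1** solves the dynamic problem with neither serial nor component independence. It needs only finite variance, or alternatively only cumulants of orders 2 and $k$, for any $k\ge3$.
2. **Theorem 2** gives necessary and sufficient conditions. In particular, it extends Velasco's rank condition to every order and shows that it is necessary.
3. **Theorem 3** covers delays and, in the cumulant setting, nonrational filters.
4. **Corollaries 4 and 5** give structural identification and consistent estimation without serial independence. Consistency requires $k$ moments, against $2k$ in [15, Theorem 6].

## 2. Statements

Let $Y$ be a centered, covariance stationary process in $\mathbb R^d$. A *filter* is a function $\Psi(z)=\sum_{j\in\mathbb Z}\Psi_jz^j$ with real, absolutely summable $d\times d$ coefficients that is invertible on $|z|=1$. By Wiener's lemma its inverse is a filter. Its *shocks* are $\varepsilon=\Psi(L)^{-1}Y$.

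An *SVARMA filter* is $\Phi^{-1}\Theta$ as in (1), with arbitrary orders. Equivalently, it is a rational filter that is holomorphic and invertible at $z=0$.

We treat two settings together.

**Setting (L): the law of $Y$ is known.** Assume that $Y$ is strictly stationary and weakly mixing. Weak mixing means that
$$\frac1n\sum_{j=1}^n|\operatorname{Cov}(f\circ\tau^j,g)|\to0$$
for all bounded measurable functions $f,g$ of the path, where $\tau$ is the shift. Call a filter *admissible* if its shocks satisfy
$$\mathbb E\,\varepsilon_t\varepsilon_t'=I,\qquad \mathbb E[\varepsilon_t\mid\varepsilon_s,\ s<t]=0 .$$

**Setting (C): covariances and cumulants of the orders in $\mathcal K$ are known.** Here $\mathcal K\subset\{3,4,\dots\}$ is finite and nonempty. For $k\in\mathcal K$, assume that $\sup_t\mathbb E|Y_t|^k<\infty$. Assume also that the $k$th order cumulants of $Y$ are shift invariant and tend to zero as the largest distance between their dates tends to infinity. This decay holds whenever the $k$th order spectral density exists.

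Call a filter *admissible* if its shocks are white noise with identity covariance and, for $k\in\mathcal K$,
$$\operatorname{cum}(\varepsilon_{j_1,t_1},\dots,\varepsilon_{j_k,t_k})=0\quad\text{whenever }t_1>\max(t_2,\dots,t_k). \tag{2}$$
Martingale differences with $k$ moments satisfy (2). In this setting, "serially independent" means that these cumulants vanish unless all the dates coincide.

In each setting, admissibility depends only on the stated information about $Y$. The admissible filters therefore form the identified set.

**Definition.** A unit vector $c\in\mathbb R^d$ is a *Gaussian direction* of $\varepsilon$ if $\xi_t=c'\varepsilon_t$ has the following property.

- In (L): $\xi$ is i.i.d. $N(0,1)$, and $\mathbb E[\varepsilon_t\mid\xi_s,\ s\in\mathbb Z]=c\,\xi_t$.
- In (C): $\operatorname{cum}(\xi_{t_1},\dots,\xi_{t_{k-1}},\varepsilon_{j,t})=0$ for all $k\in\mathcal K$ and all indices.

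Gaussian directions can be excluded using the law of $\varepsilon_0$ alone. In (L), it suffices that no $c'\varepsilon_0$ with $c\neq0$ is Gaussian. In (C), let $\kappa_k$ be the $k$th cumulant tensor of $\varepsilon_0$. It suffices that no $c\ne0$ has $\kappa_k(c,\dots,c,\cdot)=0$ for all $k\in\mathcal K$.

**Theorem 1.** *In either setting, let $\Psi$ be an admissible SVARMA filter whose shocks have no Gaussian direction. Then every admissible SVARMA filter equals $\Psi U$ for a constant orthogonal matrix $U$.*

For example, suppose $\varepsilon_t$ is conditionally $N(0,\Sigma_t)$, as in Gaussian GARCH, stochastic volatility or Markov switching models. Then $c'\varepsilon_0$ has characteristic function $\mathbb E\exp(-s^2c'\Sigma_0c/2)$. By Jensen's inequality it is Gaussian only if $c'\Sigma_0c$ is almost surely constant. So, under weak mixing, heteroskedasticity in every direction identifies the roots.

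**Theorem 2.** *Let $\Psi$ be an admissible SVARMA filter with shocks $\varepsilon$.*

*(a) Suppose $d=1$ or $\varepsilon$ is serially independent. Then the conclusion of Theorem 1 holds if and only if $\varepsilon$ has no Gaussian direction.*

*(b) Suppose $\varepsilon$ is serially independent. Then every admissible SVARMA filter with serially independent shocks has the form $\Psi U$ if and only if there is no unit vector $c$ with the following property.*

- *In (L): $c'\varepsilon_0$ is Gaussian and independent of $(I-cc')\varepsilon_0$.*
- *In (C): $\kappa_k(c,\cdot,\dots,\cdot)=0$ for all $k\in\mathcal K$.*

For $\mathcal K=\{k\}$, the criterion in (b) is that the $d^{k-1}\times d$ flattening of $\kappa_k$ has rank $d$. For $k=3$ this is Velasco's rank condition.

**Theorem 3.** *Let $\Psi,\tilde\Psi$ be admissible filters, and suppose neither shock process has a Gaussian direction. Put $A=\tilde\Psi^{-1}\Psi$. Assume one of the following:*

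*(a) $A$ is rational;*

*(b) the setting is (C), and the cumulants of $Y$ of the orders in $\mathcal K$ are absolutely summable over the lags.*

*Then $A$ is a Laurent polynomial and $\det A(z)=\pm z^r$ for an integer $r$. In particular, for $d=1$ the filter is unique up to sign and delay.*

The idea of the proof is as follows. Two different martingale structures force Stein's identity $\mathbb E[m\,e^{ix}]=i\,\mathbb E[mx]\,\mathbb E e^{ix}$ for variables $m$ in the state space of the filter linking them. This makes the state Gaussian. The other ingredients are classical: the finite-dimensional state space of a rational filter, and Lyapunov's filtration of a vector space by growth rates.

## 3. A potential function

Let $H$ be the closed real linear span in $L^2$ of the components of $Y$. Let $V\subset H$ consist of the sums $\sum_t x_t'Y_t$ with $\sum_t|x_t|<\infty$, with the $\ell^1$ norm.

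If a filter has white noise shocks $\varepsilon$ with identity covariance, then the $\varepsilon_{j,t}$ form an orthonormal basis of $H$. The space $V$ is also the set of elements with summable $\varepsilon$-coordinates, and the two $\ell^1$ norms are equivalent.

Let $H_t$ be the closed span of the components of $\varepsilon_s$, $s\le t$, and let $P_t$ be the orthogonal projection onto it. Let $S$ be the unitary shift, $SY_t=Y_{t+1}$. Operators act on random vectors componentwise.

For $x\in V$ define
$$\Lambda(x)=e^{\|x\|^2/2}\,\mathbb Ee^{ix}\quad\text{in (L)},\qquad\quad \Lambda(x)=\sum_{k\in\mathcal K}\operatorname{cum}_k(x,\dots,x)\quad\text{in (C)}.$$
This function is shift invariant and does not depend on any filter. Write $\partial_a$ for the derivative in direction $a\in V$, and $D\Lambda(x)$ for the functional $a\mapsto\partial_a\Lambda(x)$. Note that $D\Lambda(0)=0$. In (L), finite variance gives
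$$\partial_a\Lambda(x)=e^{\|x\|^2/2}\,\mathbb E\big[(\langle x,a\rangle+ia)e^{ix}\big], \tag{3}$$
$$\partial_a\partial_b\Lambda(x)=e^{\|x\|^2/2}\,\mathbb E\big[\big(\langle a,b\rangle+(\langle x,a\rangle+ia)(\langle x,b\rangle+ib)\big)e^{ix}\big]. \tag{4}$$

**Lemma.** *Let a filter have white noise shocks $\varepsilon$ with identity covariance.*

*(i) The filter is admissible if and only if, for all $t$,*
$$\partial_a\Lambda(x)=0\qquad\text{for }x\in V\cap H_t,\ a\in V\cap H_t^\perp. \tag{5}$$

*(ii) A unit vector $c$ is a Gaussian direction if and only if $D\Lambda$ vanishes at every point of the linear span of $\{c'\varepsilon_t:t\in\mathbb Z\}$.*

*(iii) If $N\subset V$ is a finite-dimensional subspace and $x_n\to x$ in $V$, then*
$$\liminf_{n\to\infty}\ \max_{v,w\in N,\ \|v\|,\|w\|\le1}|\partial_{S^nv}\partial_{S^nw}\Lambda(x_n)|=0 .$$

*Proof in (C).* We have $\partial_a\Lambda(x)=\sum_k k\operatorname{cum}_k(a,x,\dots,x)$. Rescaling $x$ separates the orders. The cumulants are bounded symmetric multilinear forms on $V$, so (i) and (ii) follow by polarization.

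For (iii), consider $\operatorname{cum}_k(S^nv,S^nw,x_n,\dots,x_n)$ with $v,w$ in a basis of $N$. By boundedness we may replace $x_n$ by $x$. Expand in $Y$-coordinates. Since $k\ge3$, every term contains two dates whose distance tends to infinity. Dominated convergence gives the limit $0$.

*Proof in (L).* A conditional expectation given a family of variables vanishes exactly when the variable is orthogonal to $e^{ix}$ for all finite linear combinations $x$ of that family. By (3), condition (5) reads $\mathbb E[ae^{ix}]=0$. This proves (i).

For (ii), suppose $D\Lambda=0$ on the span of the $\xi_t=c'\varepsilon_t$. Then $\Lambda=1$ there, so $\xi$ is i.i.d. $N(0,1)$. Taking for $a$ the components of $\varepsilon_t-c\xi_t$ in (3) gives the conditional mean property. Conversely, these two properties make the derivatives vanish in the directions $\xi_t$ and $\varepsilon_t-c\xi_t$. These directions span a dense subspace of $V$.

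For (iii), fix $v,w\in N$ and put $a=S^nv$, $b=S^nw$ in (4). Since $S^n\to0$ weakly on $H$, both $\langle x_n,a\rangle$ and $\langle x_n,b\rangle$ tend to zero. The products $ab=(vw)\circ\tau^n$ are integrable and identically distributed, hence uniformly integrable. So we may replace $e^{ix_n}$ by $e^{ix}$ and obtain
$$\partial_{S^nv}\partial_{S^nw}\Lambda(x_n)=-e^{\|x\|^2/2}\,\mathbb E\big[\big((vw)\circ\tau^n-\mathbb E[vw]\big)e^{ix}\big]+o(1).$$
Approximate $vw$ in $L^1$ by bounded functions. Weak mixing then shows that the absolute value of the right side tends to zero in Cesàro mean. The same holds for the sum of these absolute values over all pairs from a basis of $N$. This proves (iii). ∎

## 4. The key proposition

Let $\Psi,\tilde\Psi$ be admissible, with shocks $\varepsilon,u$. Then $u_t=\sum_jA_j\varepsilon_{t-j}$, where $A=\tilde\Psi^{-1}\Psi$. Since both processes are white noise with identity covariance,
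$$A(z)^{-1}=A(1/z)'. \tag{6}$$

Let $H_t$ and $P_t$ refer to $\varepsilon$. Let $\tilde H_t$ be the closed span of the components of $u_s$, $s\le t$, and let $Q_t$ be the orthogonal projection onto $\tilde H_t^\perp$. Both $P_t$ and $Q_t$ preserve $V$, and $Q_nx\to0$ in $V$ for $x\in V$. Put
$$X=H_0\cap\tilde H_0,\qquad M=H_0\ominus X,\qquad G=\text{the linear span of }\bigcup_tS^tM .$$

**Proposition.** *Suppose $A$ is rational and has no pole at infinity. Then $M$ is a finite-dimensional subspace of $V$, and the following hold.*

*(a) $\Lambda(x+m)=\Lambda(x)$ for all $x\in V\cap H_0$ and $m\in M$.*

*(b) $D\Lambda$ vanishes at every point of $G$.*

*(c) For $n\ge1$, the components of $A_n\varepsilon_0$ lie in $G$. If $A_j=0$ for all $j<0$, so do the components of $A_n'u_0$.*

*Proof.* **Step 1: the state space.** Let $\pi$ be the restriction of $Q_0$ to $H_0$, and let $N=\pi H_0$. The kernel of $\pi$ is $X$, so $\pi$ maps $M$ bijectively onto $N$.

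Expand $A$ in partial fractions. The polynomial part is constant, and poles inside the unit circle contribute only negative powers of $z$. Hence
$$A_n=\sum_pR_p(n)\,p^{-n}\qquad\text{for all }n\ge1,$$
where $p$ runs over the poles with $1<|p|<\infty$ and the $R_p$ are matrix polynomials.

For $x=\sum_{j\ge0}x_j'\varepsilon_{-j}\in H_0$ we have
$$\pi x=\sum_{n\ge1}v_n'u_n,\qquad v_n=\sum_{j\ge0}A_{n+j}x_j .$$
Thus $(v_n)_{n\ge1}$ is a combination of the sequences $n^\ell p^{-n}$, with $\ell$ bounded. Such combinations form a finite-dimensional space of summable sequences, on which the left shift is injective. In particular, $N$ is finite-dimensional and $N\subset V$.

The left shift is $T=Q_0S^{-1}$, and it satisfies
$$T^n\pi x=Q_0S^{-n}x=S^{-n}Q_nx\qquad(x\in H_0,\ n\ge0). \tag{7}$$
Since $S^{-1}H_0\subset H_0$, the map $T$ preserves $N$. It is therefore invertible on $N$.

An element of $H_0$ lies in $X$ exactly when it is orthogonal to all components of $P_0u_n$, $n\ge1$. So these components span the finite-dimensional space $M$. It follows that $M\subset V$ and $P_0\tilde H_0^\perp\subset M$.

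**Step 2: the gradient decays faster than the point.** Fix $x\in V\cap H_0$. There are $g_1,g_2\in M$ such that
$$\partial_m\Lambda(x)=\langle g_1,m\rangle+i\langle g_2,m\rangle\qquad(m\in M).$$
We claim that
$$\|T^n\pi g_\ell\|\le\delta_n\|T^n\pi x\|\quad(\ell=1,2),\qquad\text{where }\liminf_n\delta_n=0. \tag{8}$$

Let $v\in N$, $n\ge0$ and $a=S^nv$. Then $a\in V\cap\tilde H_n^\perp$, so $P_0a\in M$. We compute $\partial_a\Lambda(x)$ in two ways.

By (5) for $\varepsilon$, and then (7),
$$\partial_a\Lambda(x)=\partial_{P_0a}\Lambda(x)=\langle g_1,a\rangle+i\langle g_2,a\rangle=\langle T^n\pi g_1,v\rangle+i\langle T^n\pi g_2,v\rangle .$$

By (5) for $u$, we have $\partial_a\Lambda(x-Q_nx)=0$, because $x-Q_nx\in V\cap\tilde H_n$. Also $Q_nx=S^nw_n$, where $w_n=T^n\pi x\in N$. Therefore
$$\partial_a\Lambda(x)=\int_0^1\partial_{S^nv}\partial_{S^nw_n}\Lambda(x-sQ_nx)\,ds .$$

Comparing the two expressions gives the inequality in (8), with
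$$\delta_n=\max\big\{|\partial_{S^nv}\partial_{S^nw}\Lambda(x-sQ_nx)|:\ s\in[0,1],\ v,w\in N,\ \|v\|,\|w\|\le1\big\}.$$
Let $s_n$ attain this maximum. Since $x-s_nQ_nx\to x$ in $V$, Lemma (iii) gives $\liminf\delta_n=0$.

**Step 3: proof of (a).** We may assume $N\neq0$. Since $T$ is invertible, its Jordan form shows that every nonzero $v\in N$ satisfies $\|T^nv\|\asymp\rho^nn^q$ as $n\to\infty$. Here $\rho>0$, and $(\rho,q)$ ranges over a finite set.

List these rates as $\gamma_1(n),\dots,\gamma_r(n)$, with $\gamma_j=o(\gamma_{j+1})$. Define
$$M_0=0,\qquad M_j=\{m\in M:\|T^n\pi m\|=O(\gamma_j(n))\}.$$
These are increasing subspaces, and $M_r=M$. If $m\in M\setminus M_{j-1}$, then $\|T^n\pi m\|/\gamma_j(n)$ is bounded away from zero for large $n$.

Let $x\in(V\cap X)+M_j$. Then $\|T^n\pi x\|=O(\gamma_j(n))$, so (8) forces $g_1,g_2\in M_{j-1}$. Hence
$$\partial_w\Lambda(x)=0\qquad\text{for all }x\in(V\cap X)+M_j,\quad w\in M_j\ominus M_{j-1}.$$
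On the space $(V\cap X)+M_j$ we can therefore delete the component in $M_j\ominus M_{j-1}$ without changing $\Lambda$.

Doing this for $j=r,\dots,1$ gives $\Lambda(x_0+m)=\Lambda(x_0)$ for $x_0\in V\cap X$ and $m\in M$. Since $V\cap H_0=(V\cap X)\oplus M$, this proves (a).

**Step 4: proof of (b).** Let $x\in V\cap H_0$ and $m\in M$. By (a), the derivatives of $\Lambda$ at $x+m$ and at $x$ agree in all directions in $V\cap H_0$. By (5), both vanish in all directions in $V\cap H_0^\perp$. Using shift invariance,
$$D\Lambda(x+m)=D\Lambda(x)\qquad(x\in V\cap H_t,\ m\in S^tM). \tag{9}$$
Write an element of $G$ as $m_s+\dots+m_t$, with $m_j\in S^jM\subset H_j$. By (9) we may delete $m_t$, then $m_{t-1}$, and so on. We end at $D\Lambda(0)=0$.

**Step 5: proof of (c).** For $n\ge1$,
$$A_n\varepsilon_0=(P_0-P_{-1})u_n=P_0u_n-S^{-1}P_0u_{n+1}.$$
Its components lie in $M+S^{-1}M$.

If $A_j=0$ for $j<0$, then $\tilde H_0\subset H_0$, so $Q_0H_0=M$. Then
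$$A_n'u_0=(Q_{-1}-Q_0)\varepsilon_{-n}=S^{-1}Q_0\varepsilon_{1-n}-Q_0\varepsilon_{-n},$$
and these components also lie in $M+S^{-1}M$. ∎

## 5. Proofs of the theorems

### Proof of Theorem 1

Let $\Psi,\tilde\Psi$ be admissible SVARMA filters. Both $A$ and $A^{-1}$ are holomorphic at $0$. By (6), neither has a pole at infinity. So the Proposition applies to both ordered pairs $(\varepsilon,u)$ and $(u,\varepsilon)$. We claim:

> (∗) If $A$ is not constant, then for one of the two ordered pairs the space $G$ contains $c'\varepsilon_0$ for some unit vector $c$.

If $A_n\ne0$ for some $n\ge1$, this is the first part of Proposition (c).

Otherwise $A^{-1}(z)=\sum_{n\ge0}A_{-n}'z^n$ has no negative powers, and $A_{-n}\ne0$ for some $n\ge1$. Apply the second part of (c) to the pair $(u,\varepsilon)$. It places the components of $A_{-n}\varepsilon_0$ in $G$. This proves (∗).

The space $G$ is shift invariant. By Proposition (b) and Lemma (ii), the vector $c$ in (∗) is a Gaussian direction of $\varepsilon$. Under the hypothesis of the theorem, $A$ must therefore be constant. It is orthogonal by (6). ∎

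### Proof of Theorem 2

For serially independent shocks,
$$\Lambda(x)=\Lambda(P_tx)\,\Lambda(x-P_tx)\ \text{ in (L)},\qquad \Lambda(x)=\Lambda(P_tx)+\Lambda(x-P_tx)\ \text{ in (C)}. \tag{10}$$

**(a)** Sufficiency is Theorem 1. For necessity, let $c$ be a Gaussian direction. If $d=1$, this already implies serial independence, so (10) holds in both cases. Put
$$\beta(z)=\frac{2-z}{2z-1},\qquad A(z)=I-cc'+\beta(z)cc',\qquad\tilde\Psi=\Psi A^{-1}.$$
Then $\tilde\Psi$ is an SVARMA filter. Since $|\beta|=1$ on the unit circle, its shocks $u=A(L)\varepsilon$ are white noise with identity covariance. Since $1/\beta$ has no negative powers, $H_t\subset\tilde H_t$.

Let $x\in V\cap\tilde H_t$ and $a\in V\cap\tilde H_t^\perp\subset H_t^\perp$. The element $x-P_tx$ is a summable combination of the $c'\varepsilon_s$. By Lemma (ii) and continuity, $D\Lambda(x-P_tx)=0$. Now (10) gives $\partial_a\Lambda(x)=0$.

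By Lemma (i), $\tilde\Psi$ is admissible, although $A$ is not constant.

**(b)** Suppose $c$ has the property stated in (b). Then the process $u$ just constructed has the same law as $\varepsilon$ in (L), and the same cumulants of the orders in $\mathcal K$ in (C). So $u$ is serially independent and identification fails.

Conversely, suppose $\varepsilon$ and $u$ are both serially independent and $A$ is not constant. Take the ordered pair given by (∗). By (10), Proposition (a) extends to all $x\in V$. By shift invariance it then extends to all $m\in G$. In particular,
$$\Lambda(b'\varepsilon_0+s\,c'\varepsilon_0)=\Lambda(b'\varepsilon_0)\qquad(b\in\mathbb R^d,\ s\in\mathbb R).$$
In (L), take $b\perp c$. This gives $\mathbb Ee^{i(b+sc)'\varepsilon_0}=e^{-s^2/2}\,\mathbb Ee^{ib'\varepsilon_0}$, which is the stated property. In (C), differentiate in $s$, separate the orders and polarize in $b$. ∎

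### Proof of Theorem 3

It suffices to show that $A_n=0$ for all large positive $n$. Exchanging the two filters then handles negative $n$. By (6), $\det A$ is then an invertible Laurent polynomial, hence a monomial, and its coefficient is $\pm1$.

**(a)** Choose $r$ so that $z^{-r}A(z)$ has no pole at infinity. The filter $z^r\tilde\Psi$ is admissible, with shocks $u_{t+r}$. By the Proposition and Lemma (ii), a nonzero row of $A_n$ with $n>r$ would give a Gaussian direction of $\varepsilon$.

**(b)** The cumulants of $\varepsilon$ are absolutely summable over the lags, because $\Psi^{-1}$ is a filter. Let $\Gamma_k$ be the $k$th cumulant form in $\varepsilon$-coordinates, extended multilinearly to complex sequences. Summability gives
$$|\Gamma_k(x_1,\dots,x_k)|\le C\|x_1\|_1\prod_{j\ge2}\|x_j\|_\infty,\qquad|\Gamma_k(x_1,\dots,x_k)|\le C\prod_j\|x_j\|_2 .$$

For $x\in V$, define $D_k(x)$ by $\langle D_k(x),a\rangle=\Gamma_k(x,\dots,x,a)$. The first bound gives $D_k(x)\in V$. By (5), the map $D_k$ preserves both $V\cap H_t$ and $V\cap\tilde H_t$.

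Let $B_x$ be the operator of the bilinear form $\Gamma_k(x,\dots,x,\cdot,\cdot)$. Since $k\ge3$ and $x\in V$, its matrix entries are absolutely summable. So $B_x$ is compact, and $\|Q_nB_x\|\to0$. Since $Q_nD_k(x-Q_nx)=0$, the second bound gives
$$\|Q_nD_k(x)\|\le(k-1)\|Q_nB_x\|\,\|Q_nx\|+O(\|Q_nx\|^2)=o(1)\,\|Q_nx\|. \tag{11}$$

Suppose $A_n\ne0$ for arbitrarily large $n$. Then $r_n=\max_j\|Q_n\varepsilon_{j,0}\|$ is positive for all $n$. Since $\|Q_nS^{-1}x\|=\|Q_{n+1}x\|\le\|Q_nx\|$, we have
$$\|Q_nx\|\le r_n\|x\|_1\qquad\text{for }x\in V_0:=V\cap H_0 .$$
Therefore
$$J=\{x\in V_0:\|Q_nx\|=o(r_n)\}$$
is a closed, $S^{-1}$-invariant subspace of $V_0$. It is proper, since it cannot contain all the $\varepsilon_{j,0}$. By (11), it contains $D_k(V_0)$ for every $k\in\mathcal K$.

Identify $x=\sum_{j\ge0}x_j'\varepsilon_{-j}$ with $\hat x(z)=\sum_jx_jz^j$. The complexification of $J$ becomes a proper submodule of $W^d$, where $W$ is the algebra of absolutely convergent power series.

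By Cramer's rule, this submodule contains $\det(\hat x_1,\dots,\hat x_d)\,W^d$ for any $x_1,\dots,x_d\in J$. So these determinants generate a proper ideal of $W$. The maximal ideals of $W$ are the kernels of evaluation at points of the closed unit disc (Gelfand). Hence the determinants have a common zero $\lambda$ with $|\lambda|\le1$. There is therefore a nonzero $c\in\mathbb C^d$ with $c'\hat x(\lambda)=0$ for all $x\in J$.

Let $y$ be the bounded sequence equal to $\lambda^jc$ at date $-j$, for $j\ge0$, and zero at positive dates. Since $D_k(V_0)\subset J$, we have $\Gamma_k(x,\dots,x,y)=0$ for $x\in V_0$. Polarization gives $\Gamma_k(y,x_2,\dots,x_k)=0$ for all $x_2,\dots,x_k\in V_0$. By dominated convergence, this persists when $x_2,\dots,x_{k-1}$ are only bounded and supported on dates $\le0$.

Now let $x$ be any bounded sequence supported on dates $\le0$, let $s\in\mathbb C$, and let $e=\varepsilon_{j,t}$ be a basis vector. Then
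$$\Gamma_k(x+sy,\dots,x+sy,e)=\Gamma_k(x,\dots,x,e).$$
For $t\le0$ this follows by expanding. For $t>0$ both sides vanish by (2). The same identity holds with $\bar y$ in place of $y$.

Deleting terms as in Step 4 shows that $\Gamma_k(g,\dots,g,e)=0$ for every $g$ in the complex span of the shifts of $y$ and $\bar y$. This span contains $y-\lambda S^{-1}y=c'\varepsilon_0$, its conjugate, and all their shifts. Hence $\operatorname{Re}c$ or $\operatorname{Im}c$, once normalized, is a Gaussian direction of $\varepsilon$. This is a contradiction. ∎

## 6. Structural identification and estimation

Theorem 1 reduces the problem to $u_0=U'\varepsilon_0$. Any static identification scheme now applies, including those of [11, 12]. The following uses the scheme of [6, 15].

**Corollary 4.** *Let $\Psi$ be an admissible SVARMA filter, and assume the following.*

- *In (L): the components of $\varepsilon_0$ are independent and non-Gaussian.*
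- *In (C): the tensors $\kappa_k$, $k\in\mathcal K$, are diagonal, and each component $j$ has $\kappa_{k,j}:=\operatorname{cum}_k(\varepsilon_{j,0})\ne0$ for some $k\in\mathcal K$.*

*Let $\tilde\Psi$ be an admissible SVARMA filter whose shock vector $u_0$ has independent components in (L), or diagonal cumulant tensors of the orders in $\mathcal K$ in (C). Then $\tilde\Psi=\Psi U$ for a signed permutation $U$.*

*Proof.* In (L), Cramér's theorem says that independent summands of a Gaussian variable are Gaussian. So there is no Gaussian direction, and $u_0=U'\varepsilon_0$ by Theorem 1. The Darmois–Skitovich theorem says that if two linear forms in independent variables are independent, then every variable entering both is Gaussian. So each row of $U$ has exactly one nonzero entry.

In (C), a Gaussian direction would satisfy $\kappa_{k,j}c_j^{k-1}=0$ for all $k$ and $j$, which is impossible. So again $u_0=U'\varepsilon_0$. The Hessian of $b\mapsto\Lambda(b'\varepsilon_0)$ is diagonal, with nonconstant entries $\sum_kk(k-1)\kappa_{k,j}b_j^{k-2}$. Choose $b$ so that these entries are distinct. The assumption on $u_0$ says that $U$ also diagonalizes this Hessian. Hence $U$ is a signed permutation. ∎

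For example, take $\mathcal K=\{3\}$ and $\varepsilon_{j,t}=\sigma_{j,t}\eta_{j,t}$. Let the $\eta_{j,t}$ be standardized, skewed, mutually independent and independent of the past, and let the $\sigma_{j,t}>0$ be predictable. Then (2) holds and $\kappa_3$ is diagonal with nonzero entries. The volatilities may share common factors and exhibit leverage.

Now let $\Phi_\theta,\Theta_\theta$ have fixed orders, satisfy the conditions in (1), and depend continuously on $\theta$ in a compact set $\mathcal S\subset\mathbb R^m$. Put $\varepsilon(\theta)=\Psi_\theta(L)^{-1}Y$. Enumerate the following quantities as $f_1(\theta),f_2(\theta),\dots$:

- the entries of $\mathbb E\,\varepsilon_t(\theta)\varepsilon_0(\theta)'-1_{\{t=0\}}I$;
- the cumulants of $\varepsilon(\theta)$ in (2);
- the off-diagonal cumulants of $\varepsilon_0(\theta)$ of the orders in $\mathcal K$.

Define
$$\mathcal L(\theta)=\sum_j2^{-j}\min\{1,f_j(\theta)^2\}.$$
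Its sample version $\mathcal L_n$ uses sample moments of the residuals at dates $1,\dots,n$. The residuals are computed with $Y_t$ set to zero outside the sample.

**Corollary 5.** *In setting (C), let $\Psi_{\theta_0}$ satisfy the hypotheses of Corollary 4. Suppose $\Psi_\theta\ne\Psi_{\theta_0}U$ for all $\theta\ne\theta_0$ and all signed permutations $U$ (Assumption 6C of [15]). Then $\mathcal L(\theta_0)=0$, and*
$$\inf_{|\theta-\theta_0|\ge\nu}\mathcal L(\theta)>0\qquad\text{for every }\nu>0 .$$
*If $Y$ is also strictly stationary and ergodic, every sequence of minimizers of $\mathcal L_n$ converges almost surely to $\theta_0$.*

*Proof.* Let $k=\max\mathcal K$. By compactness, $\det\Theta_\theta$ has no zero in a fixed annulus around the unit circle. So the Laurent coefficients of $\Psi_\theta^{-1}$ are continuous in $\theta$ and uniformly $O(\rho^{|j|})$ for some $\rho<1$. Hence $\mathbb E\sup_\theta|\varepsilon_t(\theta)|^k<\infty$, and $\mathcal L$ is continuous. By Corollary 4 its only zero is $\theta_0$. This proves the first claim.

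The ergodic theorem in the Banach space $C(\mathcal S)$ gives uniform almost sure convergence of each sample moment of $\varepsilon(\theta)$ of order at most $k$.

Put $Z_t=\sum_j\rho^{|j|}|Y_{t+j}|$. Truncating the data changes $\varepsilon_t(\theta)$ by at most $C(\rho^tZ_0+\rho^{n-t}Z_n)$. Since $Z_n^k/n\to0$ almost surely, the average of the $k$th powers of these errors tends to zero. By Hölder's inequality, truncation does not affect the limits.

Thus $\mathcal L_n\to\mathcal L$ uniformly, almost surely, and consistency follows from the first claim. ∎

Finally, we extend the fundamentalness criterion of [4] beyond i.i.d. shocks.

**Corollary 6.** *In setting (L), under the hypotheses of Theorem 1, the Wold innovations of $Y$ are martingale differences if and only if $\Psi$ and $\Psi^{-1}$ have no poles in the closed unit disc.*

*Proof.* The spectral density is rational and positive definite. Its Wold factor is therefore rational, and neither it nor its inverse has a pole in the closed disc [10]. If this factor is admissible, it equals $\Psi U$ by Theorem 1. Conversely, if $\Psi$ has the stated property, then $\Psi(0)\varepsilon_t$ is the Wold innovation. ∎

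## 7. Sharpness

**Finite variance cannot be replaced by moments of any order $p<2$.** This example is the noncausal stable autoregression studied by Gouriéroux and Zakoïan [8]. Let $\eta_t$ be i.i.d. symmetric $\alpha$-stable, with $\max(1,p)<\alpha<2$. Let $Y_t=\sum_{j\ge0}\rho^j\eta_{t+j}$, with $0<\rho<1$. This process is mixing and non-Gaussian, and $Y_t-\rho^{-1}Y_{t-1}$ is i.i.d.

In the independent sum $Y_{t-1}=\rho Y_t+\eta_{t-1}$, the first term carries the fraction $\rho^\alpha$ of the log characteristic function. Hence $\mathbb E[\rho Y_t\mid Y_{t-1}]=\rho^\alpha Y_{t-1}$. Earlier values of $Y$ add only the independent variables $\eta_s$, $s<t-1$. So $Y_t-\rho^{\alpha-1}Y_{t-1}$ is also a martingale difference sequence.

**Weak mixing cannot be replaced by ergodicity.** Let $\varepsilon_t=\sigma_{t+\zeta}\eta_t$, where $\eta$ is i.i.d. $N(0,1)$ and $\zeta$ is independent and uniform on $\{0,1\}$. Let $\sigma_t^2$ alternate between $1/2$ and $3/2$. Then $\varepsilon$ is a stationary, ergodic, non-Gaussian martingale difference sequence.

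Given $\zeta$, its even and odd subsequences are independent Gaussian white noises. So $\beta(L^2)\varepsilon$ has the same law as $\varepsilon$, with $\beta$ as in Section 5.

**The rank condition does not suffice against martingale difference alternatives.** Let $\xi,\eta$ be independent i.i.d. $N(0,1)$ sequences, and let $\varepsilon_t=(\xi_t,\sigma(\xi_t)\eta_t)'$. Take $\sigma$ bounded, with $\mathbb E\sigma(\xi_0)^2=1$ and $\gamma=\mathbb E[\xi_0\sigma(\xi_0)^2]\ne0$.

Then $\kappa_3(b,b,b)=3\gamma b_1b_2^2$, whose flattening has full rank. But $(1,0)'$ is a Gaussian direction. So the criteria in Theorem 2(a) and 2(b) differ.

**Laurent polynomials occur in Theorem 3.** Let all the $\varepsilon_{j,t}$, $j=1,2$, be i.i.d., standardized and non-Gaussian. Put
$$u_t=2^{-1/2}\big(\varepsilon_{1,t}+\varepsilon_{2,t},\ \ \varepsilon_{1,t-1}-\varepsilon_{2,t-1}\big)' .$$
By exchangeability, the difference has conditional mean zero given the sum at the same date. So $u$ is a martingale difference sequence. The normalization at $z=0$ in (1) is what excludes this example, as well as pure delays.

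**Scope.** We do not prove that the condition of Theorem 1 is necessary for serially dependent shocks when $d>1$. We also do not treat nonrational $A$ in setting (L), or the limit distribution of the estimator.
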